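# A SHARP THRESHOLD FOR MINIMUM ABERRATION DESIGNS OBTAINED BY DOUBLING

Claude

*Autonomous unpublished manuscript*

Xu and Cheng [*Ann. Statist.* **36** (2008) 445–457] proved that a minimum aberration design with $N$ runs and $n$ factors is a projection of the maximal design with $5N/16$ factors whenever $17N/64\le n\le 5N/16$. This paper determines how far that property extends. For every $N\ge256$, it holds throughout $29N/128<n\le5N/16$ and fails at $n=29N/128$. It is further shown that, in this range, the deleted factors must be spread as evenly as possible over the five columns being doubled. This turns the sufficient condition of Xu and Cheng on the complementary design into a necessary and sufficient one.

**1. Introduction.** Minimum aberration [6] is the standard criterion for selecting a two-level regular fractional factorial design. Among designs of resolution IV with $N$ runs, a special role is played by the maximal design $X$ with $5N/16$ factors, which arises from the $2^{5-1}$ design $I=ABCDE$ by repeated doubling. Chen and Cheng [2] proved that minimum aberration designs with $n$ factors are projections of $X$ for $9N/32\le n\le5N/16$, and Xu and Cheng [10] lowered the left endpoint to $17N/64$. We know of no wider range established for general $N$. In coding theory, $X$ defines the Panchenko code. Suitable shortenings of this code are known to minimize the number of words of length four for $N=128$, $32\le n\le40$ and for $N=256$, $72\le n\le80$; see [1]. For $N\le128$, minimum aberration designs have been determined by computer [3, 9], so our interest is in $N\ge256$.

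The proofs in [2, 10] rest on the description by Davydov and Tombak [4] of maximal designs with more than $N/4$ factors. The true threshold turns out to be $29N/128$, which lies below the reach of that description. We use instead a sumset inequality of Even-Zohar [5], together with moment identities.

Section 2 collects notation and tools. In Section 3, we describe designs of resolution IV with more than $29N/128$ factors. In Section 4, we derive a lower bound on the number of words of length four for those that are not projections of $X$. Section 5 gives an upper bound for the best projections of $X$ and shows that they have equal or nearly equal frequencies. Xu and Cheng [10], addressing a conjecture in [2], showed that such frequencies minimize one of the two variable terms in their formula for the number of words of length four; here both terms are treated together. In Section 6, we conclude that all minimum aberration designs are projections of $X$ for $29N/128<n\le5N/16$, show that the threshold is sharp, and characterize these designs by their complements.

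**2. Basic concepts and background.** Let $G=\mathbb F_2^k$ and $N=2^k$. A regular design with $N$ runs and $n$ factors is identified with a set $D$ of $n$ nonzero vectors spanning $G$. The number of $i$-subsets of $D$ with sum zero is denoted by $A_i(D)$, and minimum aberration means that $A_3,A_4,\ldots$ are sequentially minimized. A set $D\subseteq G$, spanning or not, is a *cap* if $s+s'+s''=0$ has no solution in $D$. Thus the designs of resolution at least IV are the spanning caps. Put $\alpha=n/N$ and $L=N/n$. Hyperplanes are always linear subspaces.

For a character $\chi:G\to\{\pm1\}$, let
$$\lambda(\chi)=\frac1n\sum_{s\in D}\chi(s)=\frac{2|D\cap\ker\chi|}{n}-1 .$$
For a cap, orthogonality of characters gives the following forms of the power moment identities [8]:
$$\sum_\chi\lambda(\chi)\lambda(\chi\chi_1)=L\lambda(\chi_1),\qquad \sum_\chi\lambda(\chi)\lambda(\chi\chi_1)\lambda(\chi\chi_2)=0,\tag{1}$$
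$$Q(D):=\sum_{\chi\ne1}\lambda(\chi)^4=\frac{N[24A_4(D)+3n^2-2n]}{n^4}-1.\tag{2}$$
Minimizing $A_4$ is therefore the same as minimizing $Q$. A cap with $Q<1$ spans $G$, since otherwise some $\chi\ne1$ would have $\lambda(\chi)=1$.

Given a hyperplane $H$ and $y\notin H$, put $p=|D\cap H|/n$ and $q=1-p$. For a character $\psi$ of $H$, put
$$u(\psi)=\frac1n\sum_{s\in D\cap H}\psi(s),\qquad v(\psi)=\frac1n\sum_{s\in D\setminus H}\psi(s+y).$$
The two extensions of $\psi$ to $G$ have $\lambda=u\pm v$. With $\sum'$ denoting summation over $\psi\ne1$, every cap satisfies
$$\sum u^2=pL/2,\qquad {\sum}'v^2=q(L/2-q),\qquad{\sum}'uv^2=-pq^2,\tag{3}$$
$$Q(D)=(q-p)^4+2{\sum}'(u^4+6u^2v^2+v^4).\tag{4}$$

Doubling replaces $D$ by $D\times\mathbb F_2$ and leaves $Q$ unchanged. Up to isomorphism, $X=\bigcup_{i=1}^5(e_i+K)$, where $K$ is a subspace of size $M=N/16$, the vectors $e_1,\ldots,e_4$ are independent modulo $K$, and $e_5=e_1+\cdots+e_4$. A *projection of $X$* is any subset of a set of this form.

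Write such a projection as $D=\bigcup(e_i+D_i)$ with $D_i\subseteq K$ and $n_i=|D_i|$. For a character $\psi$ of $K$, let $Z_i(\psi)=\sum_{s\in D_i}\psi(s)$. The 16 extensions of $\psi$ have
$$n\lambda=\sum_{i=1}^5\varepsilon_iZ_i(\psi),\qquad\varepsilon_i=\pm1,\quad\varepsilon_1\cdots\varepsilon_5=1.\tag{5}$$
Any four of the signs vary independently, so
$$n^4[1+Q(D)]=16\sum_\psi F(Z(\psi)),\qquad F(Z)=\sum_iZ_i^4+6\sum_{i<j}Z_i^2Z_j^2.\tag{6}$$
The function $F$ is symmetric, and it is convex because it is an average of fourth powers of linear forms. The term $\psi=1$ alone therefore gives
$$Q(D)\ge16F(1/5,\ldots,1/5)-1=0.664\quad\text{for every projection $D$ of $X$.}\tag{7}$$

The next lemma is Theorem 1 of Even-Zohar [5].

LEMMA 1. *Let $V$ be a finite vector space over $\mathbb F_2$. Suppose that $C\subseteq V$ has affine span $V$, that $|C|\le3|V|/4$, and that $B\subseteq V$ is nonempty. Let $t$ be the largest positive integer with $|C|/|V|\le(t+1)/2^t$. If*
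$$\frac{|B|}{|V|}=2^{-t}\Big[\sum_{i\le j}\binom ti+w\binom{t-1}{j}\Big],\qquad0\le j<t,\quad-1\le w\le1,$$
*then*
$$\frac{|B+C|}{|V|}\ge2^{-t}\Big[\sum_{i\le j+1}\binom ti+w\binom{t-1}{j+1}\Big].$$

We use it through the following consequences.

LEMMA 2. *Let $A,B,C\subseteq V$ have densities $a\ge b>0$ and $\gamma$ in $V$. Suppose that $C$ has affine span $V$ and $A\cap(B+C)=\varnothing$. Then $a\le1-\gamma$, and the following hold.*

(i) *If $\gamma>1/2$, then $a+b\le\min(1/2,\,2-2\gamma)$.*

(ii) *If $\gamma>5/16$, then $a+2b\le3/4$.*

(iii) *If $\gamma>3/16$, then either $a+b\le5/8$, or $b\le1/8$ and $a+3b\le7/8$.*

(iv) *If $\gamma>7/64$, then either $2a+3b\le25/16$, or $b\le1/16$ and $a+4b\le15/16$.*

(v) *If $b\ge\gamma>1/16$, then $a+b\le5/8$ or $a+b+\gamma\le7/8$.*

(vi) *If $a=b>5/16$ and $\gamma>5/256$, then $b+\gamma\le29/64$.*

PROOF. Since $|B+C|\ge|C|$, we have $a\le1-\gamma$, which gives (i) for $\gamma>3/4$. For $\gamma\le3/4$, Lemma 1 places the point $2^{t-1}(b,a)$ on or below a polygonal line whose first vertices are as follows.

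| $t$ | Range of $\gamma$ | Vertices |
|---|---|---|
| 2 | $(1/2,3/4]$ | $(0,1),(1,0)$ |
| 3 | $(5/16,1/2]$ | $(0,3),(1,1)$ |
| 4 | $(3/16,5/16]$ | $(0,7),(1,4),(4,1)$ |
| 5 | $(7/64,3/16]$ | $(0,15),(1,11),(5,5)$ |
| 6 | $(1/16,7/64]$ | $(0,31),(1,26),(6,16),(16,6)$ |
| 7 | $(9/256,1/16]$ | $(0,63),(1,57),(7,42),(22,22)$ |
| 8 | $(5/256,9/256]$ | $(0,127),(1,120),(8,99),(29,64),(64,29)$ |

The first four rows give (i)–(iv), because for $a\ge b$ each of these conclusions implies the next.

For (v), use (iii) if $\gamma>3/16$. If $t=5$, then (iv) gives $a+b+\gamma\le25/32+\gamma/2\le7/8$. If $t=6$, then $a+2b\le7/8$ or $a+b\le11/16$, and either inequality gives $a+b+\gamma\le7/8$.

For (vi), note that (iv) forces $\gamma\le7/64$. The table gives $b\le11/32$ for $t=6,7$, and $b+\gamma\le(93+9)/256$ for $t=8$. □

**3. Designs of resolution IV with more than $29N/128$ factors.** In this section and the next, $D$ is a cap with $\alpha>29/128$. Choose a hyperplane $H$ for which $C=D\cap H$ is as small as possible. We first study $D$ under the condition
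$$|D\setminus H|>5N/32,\tag{8}$$
and then show in Lemma 5 that this condition always holds. When $C\ne\varnothing$, write its affine span as $z+V$, where $V$ is a subspace of $H$, and put $\gamma=|C|/|V|$.

LEMMA 3. *If (8) holds and $|C|>5N/512$, then $z\notin V$.*

PROOF. Suppose that $z\in V$. In some coset of $V$ outside $H$, the cap $D$ has density $b\ge2|D\setminus H|/N>5/16$. Translate this part of $D$ into $V$ and take it as both $A$ and $B$. Since $\gamma\ge2|C|/N>5/256$, Lemma 2(vi) gives $2\alpha\le b+\gamma\le29/64$, a contradiction. □

Suppose now that $z\notin V$, and write $|G/V|=4m$. Translation by $z$ divides the cosets of $V$ outside $H$ into $m$ pairs. Let $a_i\ge b_i$ be the densities of $D$ in the two cosets of pair $i$, called its *major* and *minor* cosets. Pair $i$ is *mixed* if $b_i>0$, in which case Lemma 2 applies to $a_i,b_i,\gamma$. Let $\ell$ be the number of mixed pairs. Note that
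$$W:=\gamma+\sum_{i=1}^m(a_i+b_i)=4m\alpha>\frac{29m}{32},\qquad\gamma=\frac{4m|C|}N.\tag{9}$$

LEMMA 4. *Suppose that (8) holds, that $|C|>N/64$, and that $D$ is not a projection of $X$. Then one of the following holds.*

(a) *$m=2$, $\ell=1$, and the mixed pair satisfies $a_i+b_i+\gamma\le15/16$.*

(b) *$m=4$, $1/4<\gamma\le1/2$, $\ell\in\{1,2\}$, and each mixed pair satisfies $a_i+b_i\le23/24-2\gamma/3$.*

(c) *$m=8$, $\gamma>1/2$ and $\ell\le2$.*

*In particular, $\alpha\le31/128$ or $|C|\le N/32$.*

PROOF. Lemma 3 applies, and (9) gives $m/16<\gamma\le1$. Hence $m\in\{1,2,4,8\}$. The vector $z$ and representatives of up to three distinct pairs are independent modulo $V$. So some hyperplane containing $V$ misses $C$ and the major cosets of those pairs. By the choice of $H$,
$$\gamma\le\sum_ib_i\quad(m\le2),\qquad\gamma\le a_i+\sum_{j\ne i}b_j\ \text{ for each }i\quad(m=4).\tag{10}$$

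If $m=1$, then $b_1\ge\gamma$, $a_1+b_1>5/8$ by (8), and $W>7/8$. This contradicts Lemma 2(v).

Let $m=2$, so that $W>29/16$ and $\gamma>1/8$. By (10), $\ell\ge1$. Suppose that $\ell=2$. If $\gamma>5/16$, then $W\le\sum(a_i+2b_i)\le3/2$, which is impossible. Otherwise we apply Lemma 2(iv), noting that (10) gives
$$W\le\gamma/2+\sum_i(a_i+3b_i/2).$$
If both pairs satisfy the first alternative of (iv), then $W\le5/32+25/16<29/16$. They cannot both satisfy the second, since $b_1+b_2>1/8$. If pair 1 satisfies the second and pair 2 the first, then averaging $a_1+4b_1\le15/16$ and $a_1+\gamma\le1$ gives $W\le31/32+25/32<29/16$. Thus $\ell=1$, and (a) follows from (10) and Lemma 2(v).

Let $m=4$, so that $W>29/8$. Suppose that $\ell=0$. The four major cosets sum to $V$ or to $z+V$. In the first case some hyperplane misses $D$, and in the second $D$ is a projection of $X$. Both are excluded, so $\ell\ge1$.

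Suppose next that $\gamma>1/2$, and list the mixed pairs first. If $\ell=1$, then (10) gives $\gamma\le a_1\le1-\gamma$. If $\ell=2$, it gives $2\gamma\le a_1+b_1+a_2+b_2\le1$. If $\ell\ge3$, then $W\le1+3/2+1$. All three are impossible, so $\gamma\le1/2$. Lemma 2(iii) and $a_i\le1-\gamma$ now give $a_i+b_i\le23/24-2\gamma/3$ for mixed pairs. If $\ell\ge3$, this would imply $W\le31/8-\gamma<29/8$. Hence (b) holds.

Finally, if $m=8$ and $\ell\ge3$, then $W\le\gamma+5+3\min(1/2,2-2\gamma)\le29/4$, contrary to (9). This proves (c). The last assertion follows from (9), since $W\le31/16$ in case (a). □

LEMMA 5. *Every cap with $\alpha>29/128$ satisfies (8).*

PROOF. Take a counterexample with $N$ minimal, and let $\lambda(\chi_0)=-x$ be the smallest value of $\lambda$. The failure of (8) gives $x<11/29$. By (1), $1=-\sum_{\chi\ne1}\lambda^3\le x(L-1)$, so $x>29/99$.

Let $\mu=\max_{\chi\ne1}\lambda(\chi)$ and $d(\chi)=\lambda(\chi\chi_0)+x\lambda(\chi)$. Then $d(1)=0$ and $d(\chi_0)=1-x^2$. By (1), $\sum d^2=L(1-x^2)$ and
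$$0=\sum\lambda d^2\le-x(1-x^2)^2+\mu(1-x^2)(L-1+x^2).$$
Consequently $\mu\ge x(1-x^2)/(L-1+x^2)>0.267/3.56>2/29$.

Let $H'$ be the kernel of a character attaining $\mu$, and put $D'=D\cap H'$. Then $|D'|>31|H'|/128$, so by minimality $D'$ satisfies (8) as a cap in $H'$. Let $J$ be any hyperplane of $H'$. Each point of $D\setminus J$ lies outside exactly two of the three hyperplanes of $G$ containing $J$. Hence $2|D\setminus J|\le n-|D'|+5N/16$, and
$$|D'\cap J|\ge\frac{n+|D'|}2-\frac{5N}{32}>\frac{9N}{512}>\frac{|H'|}{32}.$$
By Lemma 4, $D'$ is a projection of the design $X$ of the space $H'$. The associated subspace $K$ has size $N/32$.

Now apply (3) to $H'$, with $p,q,u,v$ all multiplied by 29, and put $U=-u$. Then $p+q=29$, $p>15.5$, $U+|v|\le11$, $\sum U^2\le64p$ and
$${\sum}'(U-2)v^2\ge pq^2-2q(64-q)=q[q(31-q)-128].\tag{11}$$
We bound the left side from above. The five parts of $D'$ have scaled sizes $p_i=29n_i/n<4$, with $\sum p_i=p$.

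Ten of the nontrivial characters of $H'/K$ have $U=2p_i+2p_j-p<2$, so their contribution is at most zero. The other five have $U=p-2p_i$. These five values sum to $3p$, so $p\le55/3$. Since $(U-2)v^2\le\frac{81}4(11-U)$, their contribution is at most $\frac{81}4(55-3p)<173$.

Over the characters that are nontrivial on $K$, we have
$$\sum U^2\le64p-16\sum p_i^2\le3.2p(20-p).$$
Group these characters by their restriction to $K$, and let $E$ denote the average over one group. By (5), $EU=EU^3=0$ and $|U|\le R$, where $R^2=5EU^2$. The elementary inequality
$$s|s|-s/3-2s^3/3\le1/30\qquad(|s|\le1),$$
applied to $s=U/R$ when $R>0$, gives $E(U|U|)\le EU^2/6$. So the positive values of $U$ account for at most $7/12$ of $\sum U^2$. Moreover $(U-2)(11-U)^2\le7.2U^2$ on $[2,11]$; the ratio of the two sides is largest at $U=(\sqrt{297}-11)/2$. These characters therefore contribute at most $7.2\cdot\frac7{12}\cdot3.2p(20-p)$.

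It follows from (11) that
$$q[q(31-q)-128]\le13.44p(20-p)+173 .$$
For $15.5<p\le17$, the left side is at least 1200 and the right side is below 1111. For $17\le p\le55/3$, the left side exceeds 948 and the right side is below 859. This contradiction proves the lemma. □

**4. A lower bound for designs that are not projections of the maximal design.** Define
$$\Phi(\tau,\kappa)=(1-2\tau)^4+6(1-\tau)^4+4\tau^2(1-\tau)^2+2\kappa\tau^4 .$$
For $0\le\kappa\le0.664$, this function decreases on $0\le\tau\le15/29$. Indeed, the derivatives of its four terms are at most $0.01$, $-2.7$, $0.8$ and $0.8$ there. Also $\Phi(15/29,0.664)=474127/29^4>0.670$.

THEOREM 1. *Let $D$ be a cap with $n>29N/128$ points that is not a projection of $X$. Then*
$$Q(D)\ge\min\Big\{0.682,\ \Phi\Big(\frac{15N}{128n},\,0.664\Big)\Big\}>0.670 .$$

PROOF. We use induction on $N$. By Lemma 5, (8) holds. So either $|C|\le N/64$ or one of the cases of Lemma 4 occurs. For comparison below, note that $0.682\cdot29^4<482366$.

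*The case $|C|\le N/64$.* Here $p=|C|/n<2/29$. If $p\le0.045$, then $Q\ge0.91^4>0.682$. Otherwise $|C|>5N/512$, and by Lemma 3 some character of $H$ equals $-1$ throughout $C$. Multiplication by this character reverses the sign of $u$, so $\sum_{u<0}u^2=pL/4$. By (3) and the Cauchy–Schwarz inequality,
$${\sum}'u^2v^2\ge\frac{p^2q^3}{L/2-q}\ge\frac{27}{37}p^2q^2,\qquad{\sum}'v^4\ge\frac{4pq^4}L\ge\frac{29}{32}pq^4 .$$
Hence (4) gives
$$Q\ge(1-2p)^4+\frac{324}{37}p^2q^2+\frac{29}{16}pq^4 .$$
On $[0,2/29]$, the three terms have derivatives at most $-5$, $1.3$ and $1.9$. Evaluating at $p=2/29$ therefore gives $29^4Q>482589$.

*Case* (a). The mixed pair, together with $V$ and $z+V$, forms a hyperplane $H'$. Let $D'=D\cap H'$, $T=|D'|/|V|\le15/16$ and $\tau=T/W\le15N/(128n)$. Let $p_1,p_2,p_3$ be the proportions of $D'$ in its three cosets, and put $\eta=1-3\sum_{i<j}p_ip_j\ge0$.

Apply (4) to $H'$. Since $D\setminus H'$ lies in one coset of $V$, the three nontrivial characters of $H'/V$ have $|v|=1-\tau$ and $u=\tau(2p_i-1)$. Also $\sum'u^4=\tau^4Q(D')$ and $\sum(2p_i-1)^2=(1+8\eta)/3$. Thus
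$$Q(D)\ge\Phi(\tau,Q(D'))+32\tau^2(1-\tau)^2\eta.\tag{12}$$
If $T>29/32$, then $D'$ has density $T/4>29/128$ in $H'$. By (7) or the induction hypothesis, $Q(D')\ge0.664$, and (12) gives the theorem.

If $T\le29/32$, then $\tau<1/2$, and (12) gives $Q(D)\ge\Phi(\tau,\kappa)$ with $\kappa=Q(D')+16\eta$. Translate the three parts of $D'$ into $V$ by vectors with sum zero. Let $u_i(\psi)$ be their character sums on $V$, divided by $|D'|$. Then
$${\sum}'u_1u_2u_3=-p_1p_2p_3,\qquad{\sum}'(u_1^2+u_2^2+u_3^2)=\frac1T-\sum p_i^2\le\frac{3-T}{3T}.$$
The Cauchy–Schwarz inequality yields
$${\sum}'\sum_{i<j}u_i^2u_j^2\ge\frac{27(p_1p_2p_3)^2T}{3-T}.$$
The four extensions of $\psi\ne1$ to $H'$ contribute
$$4\Big(\sum_i u_i^4+6\sum_{i<j}u_i^2u_j^2\Big)\ge28\sum_{i<j}u_i^2u_j^2$$
to $Q(D')$. The nontrivial characters of $H'/V$ contribute $\sum(2p_i-1)^4\ge1/27$. Schur's inequality gives $27p_1p_2p_3\ge1-4\eta$, whence $(27p_1p_2p_3)^2\ge1-8\eta$. Therefore
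$$\kappa\ge\frac1{27}+\frac{28T(1-8\eta)}{27(3-T)}+16\eta\ge\frac1{27}+\frac{28T}{27(3-T)} .$$
If $T>7/8$, then $Q(D)\ge\Phi(1/2,0.464)=0.683$. If $T\le7/8$, then $\tau<14/29$ and $Q(D)\ge\Phi(14/29,1/27)>0.682$.

*Case* (b). List the mixed pairs first, and let $\chi_0$ have kernel $H$. All characters used here are trivial on $V$. The four pairs form an affine plane, so two characters that agree at $z$ differ on an even number of pairs.

Suppose that $\ell=2$. Two characters $\chi,\chi'$ equal $-1$ on $C$ and on the major cosets of pairs 3 and 4. They differ on both mixed pairs. Their kernels thus contain $y|V|$ and $y'|V|$ points of $D$, where
$$y+y'=a_1+b_1+a_2+b_2\le23/12-4\gamma/3 .$$
We have
$$-\lambda(\chi_0)=1-\frac{2\gamma}W,\qquad-\lambda(\chi)=1-\frac{2y}W,\qquad\lambda(\chi\chi_0)=1-\frac{2(y+\gamma)}W,\tag{13}$$
and similarly for $\chi'$. Put $g=8\gamma\le4$. By convexity and $W>29/8$,
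$$29^4Q\ge(29-2g)^4+2\Big(\frac{41+4g}3\Big)^4+2\Big(\frac{41-2g}3\Big)^4 .$$
The right side is convex in $g$ and has negative derivative at $g=4$. It is therefore at least $21^4+2\cdot19^4+2\cdot11^4=484405$.

Suppose that $\ell=1$. Let $\chi$ equal $-1$ on $C$ and on the major cosets of pairs 2, 3 and 4. Let $y$ be the density of $D$ in the coset of pair 1 that lies in $\ker\chi$, and let $y'$ be its density in the other coset. Then (13) again holds. Put $r=\gamma+y\le1$ and $R=29r/W\le8r$. Convexity gives
$$29^4Q\ge2(29-R)^4+(29-2R)^4,$$
which is at least 519137 if $r\le7/8$.

If $r>7/8$, then $y>3/8$, so $y'\le1/4$ by Lemma 2(iii). For $j=2,3,4$, let $\chi_j$ equal $-1$ on $C$ and differ from $\chi$ on pairs 1 and $j$ only. Then $-\lambda(\chi_j)=1-2(a_j+y')/W$. The average of $-29\lambda(\chi_j)$ is $(29+2R-116y'/W)/3\ge(21+2R)/3$. Hence
$$29^4Q\ge2(29-R)^4+(29-2R)^4+3\Big(\frac{21+2R}3\Big)^4 .$$
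This is convex in $R$ and has negative derivative at $R=8$, so it exceeds 486936.

*Case* (c). Give each point of $D$ mass $29/n$. Since $W>29/4$, each coset of $V$ has mass at most 4. Let $g\le4$ be the mass of $C$. By Lemma 2(i), a mixed pair has mass at most $\min(2,8-2g)$. The total mass $\Delta$ of the unmixed pairs is at least $29-g-\ell\min(2,8-2g)$, so
$$\Delta\ge25,\ 24,\ 22\qquad\text{for }\ell=0,\ 1,\ 2,\text{ respectively.}$$

Fix $y\notin H$ and a complement $S\cong\mathbb F_2^3$ of $V+\langle z\rangle$ in $H$. For $s\in S$, let $\sigma(s)$ and $\delta(s)$ be the sum and the difference of the masses of $y+s+V$ and $y+s+z+V$. Write $\hat f(\psi)=\sum_{s\in S}f(s)\psi(s)$. The 32 characters of $G/V$ have $29\lambda=g\pm\hat\sigma(\psi)$ or $29\lambda=-g\pm\hat\delta(\psi)$. Now $\hat\sigma(1)=29-g$ and $\sum\hat\delta^2\ge8\Delta^2/(8-\ell)\ge625$. Therefore
$$29^4(1+Q)\ge32g^4+12g^2[(29-g)^2+625]+2(29-g)^4+2\sum\hat\delta^4.\tag{14}$$

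We claim that $\sum\hat\delta^4\ge81000$. Let $\varepsilon(s)=0$ on mixed pairs. On the other pairs, choose $\varepsilon(s)=\pm1$ with $\varepsilon(s)\delta(s)=|\delta(s)|$. Then $\sum\hat\delta\hat\varepsilon=8\Delta$. The possible lists of nonzero values of $|\hat\varepsilon|$ are as follows.

| $\ell$ | Nonzero values of $\lvert\hat\varepsilon\rvert$ |
|---|---|
| 0 | $(8)$, $(4,4,4,4)$ or $(6,2,2,2,2,2,2,2)$ |
| 1 | $(7,1,1,1,1,1,1,1)$ or $(5,3,3,3,1,1,1,1)$ |
| 2 | $(6,2,2,2)$ or $(4,4,2,2,2,2)$ |

The first row corresponds to affine, quadratic and cubic Boolean functions of three variables. For the second row, fill in the missing sign so that the degree is at most two. This changes each $\hat\varepsilon(\psi)$ by $\pm1$, and Parseval's identity then determines the list. For the third row, let $h$ be the sum of the two zeros of $\varepsilon$. Each of the other three cosets of $\{0,h\}$ contributes $\pm2$ either at the four characters with $\psi(h)=1$ or at the four with $\psi(h)=-1$. The splits $3+0$ and $2+1$ give the two lists.

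In the cubic case, $\varepsilon$ agrees with a character or its negative at seven points. Hence some $|\hat\delta(\psi)|\ge\Delta-8\ge17$, and $17^4>81000$. In the other cases, $\sum|\hat\varepsilon|^{4/3}$ is at most $25.54$ for $\ell\le1$ and at most $22.78$ for $\ell=2$. Hölder's inequality gives
$$\sum\hat\delta^4\ge\min\{192^4/25.54^3,\ 176^4/22.78^3\}>81000,$$
as claimed.

The terms of (14) that involve $g$ have derivative
$$128g^3+24g(29-g)(29-2g)+15000g-8(29-g)^3,$$
which increases on $[0,4]$ and equals $-6408$ at $g=4$. We may thus put $g=4$, obtaining $29^4Q\ge1191442-29^4=484161$. All cases are now covered. □

**5. Projection designs of the maximal design with $5N/16$ factors.** Throughout this section, $N\ge256$ and $29N/128<n\le5N/16$. Recall that $M=N/16$. We call a projection of $X$ *balanced* if $|n_i-n_j|\le1$ for all $i,j$.

LEMMA 6. *There is an $n$-factor projection $D$ of $X$ with $Q(D)<0.682$ if $N=256$, with $Q(D)<0.674$ if $N=512$, and with $Q(D)<0.669$ if $N\ge1024$.*

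PROOF. Fix balanced sizes $n_i$, so that $\sum n_i^2\le(n^2+6)/5$. Since $F(Z)\le\frac{13}5(\sum Z_i^2)^2$, the term $\psi=1$ contributes at most $1.664(n^2+6)^2$ to the right side of (6).

Choose the sets $D_i$ independently and uniformly with these sizes. For $\psi\ne1$, $Z_i(\psi)$ is the sum of $n_i$ draws without replacement from $M$ signs, half of which are positive. Its moments are
$$EZ_i^2=\frac{n_i(M-n_i)}{M-1},\qquad EZ_i^4=\frac{3n_i(M-n_i)-2M}{M-3}\,EZ_i^2\le3(EZ_i^2)^2 .$$
Hence $EF(Z(\psi))\le3[(nM-n^2/5)/(M-1)]^2$. By (6), some choice satisfies
$$Q(D)\le1.664\Big(1+\frac6{n^2}\Big)^2-1+\frac{3(N/n-3.2)^2}{N-16}.$$
This bound decreases in $n$. For $N\ge1024$ it is below $0.669$, because $n\ge233$ and $N/n<128/29$. It is below $0.674$ at $(N,n)=(512,117)$ and below $0.682$ at $(256,61)$.

It remains to treat $N=256$ and $n=59,60$. Identify $K$ with $\mathbb F_4^2$, and let $D_1,\ldots,D_5$ be the complements of its five one-dimensional $\mathbb F_4$-subspaces. Each $\psi\ne1$ is trivial on exactly one of these subspaces. So this 60-factor design has $|n\lambda|=4$ at all characters that are nontrivial on $K$. After deleting at most one factor, the design is still balanced and has $|n\lambda|\le5$ at these characters. Their values of $\lambda^2$ sum to at most $L-3.2<1.14$. Therefore
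$$Q\le1.664(1+6/59^2)^2-1+25\cdot1.14/59^2<0.682 .\qquad\square$$

LEMMA 7. *Every $n$-factor projection of $X$ that minimizes $A_4$ among such projections is balanced.*

PROOF. Suppose that $n_1$ is the largest size, $n_2$ is the smallest, and $d=n_1-n_2-1\ge1$. Delete a uniformly chosen point of $D_1$, and independently add to $D_2$ a uniformly chosen point of $K\setminus D_2$. We show that the expected value of $\sum_\psi F(Z(\psi))$ decreases.

By direct expansion, the term $\psi=1$ decreases by
$$d\,[12(n_3^2+n_4^2+n_5^2)+4d^2+4].$$
Since $n>29M/8$, we have $n_3+n_4+n_5\ge3(n-M)/4>63M/32$. So this decrease exceeds $15M^2$.

For $\psi\ne1$ and $i=1,2$, the new value of $Z_i$ is $Z_i'=Z_i+\xi_i$. Here $\xi_1,\xi_2$ are independent signs with means $-Z_1/n_1$ and $-Z_2/(M-n_2)$. As $Z_iE\xi_i\le0$,
$$EZ_i'^2\le Z_i^2+1,\qquad EZ_i'^4\le Z_i^4+6Z_i^2+1 .$$
The expected increase of $F(Z(\psi))$ is thus at most $12\sum_iZ_i^2+8$. Summing over $\psi\ne1$ gives at most
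$$12\sum_in_i(M-n_i)+8M\le12n(M-n/5)+8M<12M^2+8M<15M^2 .$$
By (2) and (6), some exchange strictly reduces $A_4$. □

**6. Results on minimum aberration designs.** Comparing the bounds of Sections 4 and 5 gives the main result.

THEOREM 2. *Let $N=2^k\ge256$ and $29N/128<n\le5N/16$. Every design that minimizes $A_4$ among regular designs of resolution at least IV with $N$ runs and $n$ factors is a balanced projection of the maximal design with $5N/16$ factors. In particular, this holds for every minimum aberration design.*

PROOF. By Theorem 1, a cap that is not a projection of $X$ has $Q>0.670$. If $N=512$, it has $Q>0.679$, since $\Phi(60/117,0.664)>0.679$. If $N=256$, it has $Q\ge0.682$, since $\Phi(30/59,0.664)>0.688$. In each case Lemma 6 supplies a projection with smaller $Q$, and this projection spans $G$ because $Q<1$. So every minimizer is a projection of $X$, and it is balanced by Lemma 7. Since designs of resolution at least IV exist, minimum aberration designs are among these minimizers. □

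The threshold is attained by doubling a Hamming ball. Such balls are a familiar source of caps; see, for example, [7].

THEOREM 3. *Let $N=2^k\ge128$. If $n=29N/128$, or if $7\sqrt N\le n\le29N/128$, then no minimum aberration design with $N$ runs and $n$ factors is a projection of the maximal design with $5N/16$ factors.*

PROOF. Let $Y_0$ consist of the 29 vectors of weight at least five in $\mathbb F_2^7$. The sum of any two has weight at most four, so $Y_0$ is a cap. At characters of weights $1,\ldots,7$, the values of $29\lambda$ are $-15,5,1,-3,1,5,-15$. Hence $Y=Y_0\times\mathbb F_2^{k-7}$, which has $29N/128$ factors, satisfies
$$Q(Y)=\frac{8\cdot15^4+28\cdot5^4+35\cdot3^4+56}{29^4}<0.602 .$$
By averaging, as in Lemma 5 of [10], some $n$-subset $D$ of $Y$ has $A_4(D)\le(n/|Y|)^4A_4(Y)$. For $n\ge7\sqrt N$, (2) then gives $Q(D)\le Q(Y)+3N/n^2<0.664$. By (7), in both cases there is a design of resolution at least IV with smaller $A_4$ than every $n$-factor projection of $X$. □

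For a projection $D$ of $X$, let $\overline D=X\setminus D$, with frequencies $f_i=M-n_i$. Xu and Cheng ([10], equation (2) and Section 4) showed that
$$A_j(D)=(-1)^jA_j(\overline D)+\sum_{i<j}c_{ij}A_i(\overline D)+c_j,$$
where the $c_{ij}$ depend only on $N$ and $n$, and $c_j$ depends in addition on the multiset $\{f_1,\ldots,f_5\}$. All balanced $n$-factor projections share the same multiset. Theorem 2 therefore yields the following characterization.

THEOREM 4. *Let $N=2^k\ge256$ and $29N/128<n\le5N/16$. A regular design $D$ with $N$ runs and $n$ factors has minimum aberration if and only if it is a projection of $X$ whose complement satisfies both of the following conditions:*

(i) *$|f_i-f_j|\le1$ for all $i,j$;*

(ii) *$A_4(\overline D),-A_5(\overline D),A_6(\overline D),\ldots$ are sequentially minimized among the subsets of $X$ of size $5N/16-n$ that satisfy* (i).

Theorem 4 of [10] requires a balanced complement that is also optimal among all complements, and such a complement is not guaranteed to exist. The two conditions above can always be met.

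For 256 runs, the range covered grows from $68\le n\le80$ to $59\le n\le80$, and by Theorem 3 it cannot include $n=58$. At $n=60$, Theorem 2 forces $n_1=\cdots=n_5=12$. The 240 values of $n\lambda$ at characters nontrivial on $K$ then have squares summing to 3840. Their fourth powers have the least sum when all of them equal $\pm4$, as in the design constructed in Lemma 6. By (2), a minimum aberration design with 256 runs and 60 factors has exactly 3075 words of length four.
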